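\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Lr}{\Lambda_{\mathrm r}}
\newcommand{\Lur}{\Lambda_{\mathrm{ur}}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Free factors with a common radial limit point and Susskind's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Das and Simmons that two non-elementary subgroups of a Fuchsian group can intersect trivially and yet share a radial limit point. The same construction can make the set of shared points have Hausdorff dimension at least $1/2$, which answers a question of theirs in the negative.
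\end{abstract}
\maketitle

Let $\bH^d$ be real hyperbolic space of dimension $2\leq d<\infty$, with metric $\dist$, boundary $\partial\bH^d$, and base point $o$. A subgroup $G\leq\Isom(\bH^d)$ is \textsf{discrete} if each ball contains $g(o)$ for only finitely many $g\in G$. We call such a group \textsf{Kleinian}, or \textsf{Fuchsian} if $d=2$.

The points of $\partial\bH^d$ at which the orbit $G(o)$ accumulates form the \textsf{limit set} $\Lambda(G)$. If there are more than two of them, then $G$ is \textsf{non-elementary}; this is equivalent to $G$ not being virtually abelian. Write $[o,\eta]$ for the geodesic ray from $o$ to $\eta\in\partial\bH^d$. The point $\eta$ belongs to the \textsf{radial limit set} $\Lr(G)$ if, for some $c>0$,
\[
\dist(g(o),[o,\eta])\leq c \quad\text{for infinitely many } g\in G.
\]
By discreteness these orbit points converge to $\eta$. If all of $[o,\eta]$ stays within a bounded distance of $G(o)$, then $\eta$ belongs to the \textsf{uniformly radial limit set} $\Lur(G)$. The three sets $\Lur(G)\subseteq\Lr(G)\subseteq\Lambda(G)$ do not depend on $o$.

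Under suitable finiteness hypotheses, the common limit points of two subgroups of a Kleinian group are accounted for by the intersection of the subgroups. Results of this kind go back to Maskit \cite{Maskit74}, Susskind \cite{Susskind}, and Susskind and Swarup \cite{SusskindSwarup}, and are surveyed in \cite[\S1]{Anderson}. Susskind \cite{Susskind} raised the question, recorded as a conjecture in \cite[Conjecture 0]{Anderson}, of whether such hypotheses can be dropped for radial limit points. That is, do any two non-elementary subgroups $G_1,G_2$ of a Kleinian group satisfy
\begin{equation}
\label{conjecture}
\Lr(G_1)\cap\Lr(G_2)\subseteq\Lambda(G_1\cap G_2)\,?
\end{equation}
Anderson showed that the corresponding inclusion for full limit sets fails \cite[\S3]{Anderson}, and obtained the following partial result \cite[Proposition 1]{Anderson}.

\begin{theorem}[Anderson]
Any two non-trivial subgroups $G_1,G_2$ of a non-elementary, purely loxodromic Kleinian group satisfy $\Lr(G_1)\cap\Lur(G_2)\subseteq\Lr(G_1\cap G_2)$.
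\end{theorem}

Das and Simmons \cite{DasSimmons} then disproved \eqref{conjecture}. Their idea, which we keep, is to form the partial products of an infinite free basis and to assign them alternately to $G_1$ and $G_2$. Their basis consists of palindromes built from a prefix-free set of words in a two-generator Schottky group. They prove that it is free by a case analysis of cancellations. For radial convergence they use the fact that the orbit map of the Schottky group is a quasi-isometric embedding, and refer to \cite[Lemma 10.4.4]{DSU}. We know of no other proof.

The purpose of this note is to remove both the cancellation analysis and the coarse geometry. We take infinitely many Schottky generators from the start, with all the attracting discs inside one fixed disc and all the repelling discs inside another. Freeness is then the classical ping-pong induction (see \cite{Maskit88}). Radial convergence holds because every geodesic from one fixed disc to the other crosses a fixed segment.

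\begin{theorem}[Das--Simmons]
\label{maintheorem}
Some Fuchsian group $G$ contains non-elementary subgroups $G_1,G_2$ with $G_1\cap G_2=\{e\}$ and $\Lr(G_1)\cap\Lr(G_2)\neq\emptyset$. Hence \eqref{conjecture} fails.
\end{theorem}

We work in the upper half-plane, with $o=i$. A \textsf{disc} will be a closed Euclidean disc centered on $\R$. An element of $\mathrm{PSL}_2(\R)$ \textsf{pairs} one disc with another if it maps the exterior of the first, in the Riemann sphere, onto the interior of the second. For discs with centers $c^-,c^+$ and radii $r^-,r^+$, one such map is
\begin{equation}
\label{pairing}
z\mapsto c^+-\frac{r^+r^-}{z-c^-}.
\end{equation}
Let $J=[1,2]$, and let $D^+$ and $D^-$ be the discs with diameters $J$ and $-J$.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Choose pairwise disjoint discs $D_n^\pm\subset D^\pm$ $(n\geq1)$, and let $x_n$ pair $D_n^-$ with $D_n^+$. Then $x_n^{\pm1}$ maps the complement of $D_n^\mp$ into $D_n^\pm$. By induction on length, a reduced word whose leftmost letter is $x_n^{\pm1}$ therefore sends $i$ into $D_n^\pm$. As $i$ is at positive distance from $D^+\cup D^-$, the $x_n$ freely generate a discrete group $G$.

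The elements $g_n=x_1\cdots x_n$ form another free basis of $G$, since the substitution $x_n\mapsto g_n$ has the inverse $x_n\mapsto x_{n-1}^{-1}x_n$, where $x_0=e$. Thus $G=G_1*G_2$, where
\[
G_1=\langle g_1,g_3,g_5,\ldots\rangle,\qquad G_2=\langle g_2,g_4,g_6,\ldots\rangle.
\]
These subgroups intersect trivially. They are free of infinite rank, hence non-elementary.

Every $x_n$ maps $J$ into itself, so the compact intervals $g_n(J)$ are nested and have a common point $\eta$. The ray $g_n^{-1}([i,\eta])$ runs from $x_n^{-1}\cdots x_1^{-1}(i)\in D^-$ to $g_n^{-1}(\eta)\in J$. It stays in the region $1\leq|z|\leq2$, which contains both endpoints and is convex, being the intersection of two hyperbolic half-planes. So the ray crosses the imaginary axis between $i$ and $2i$. Applying $g_n$ gives
\begin{equation}
\label{radial}
\dist(g_n(i),[i,\eta])\leq\log2 \quad\text{for all } n.
\end{equation}
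The odd $n$ show that $\eta\in\Lr(G_1)$, and the even $n$ that $\eta\in\Lr(G_2)$.
\end{proof}

\begin{remark}
The ambient group can be taken to be a purely loxodromic Schottky group on two generators, as it is in \cite{DasSimmons}. Let $E^\pm$ be the discs with diameters $\pm[3,4]$, let $a$ pair $D^-$ with $D^+$, and let $b$ pair $E^-$ with $E^+$. For $n\geq1$ the disc $D_n^\pm=a^{\pm n}(E^\pm)$ lies in $D^\pm$ and so misses $E^\pm$. It follows that these discs are pairwise disjoint. Since $x_n=a^nba^n$ pairs $D_n^-$ with $D_n^+$, the proof applies to this choice and gives $G_1,G_2\leq\langle a,b\rangle$. Extending the action from $\bH^2$ to $\bH^d$ gives counterexamples to \eqref{conjecture} in every dimension.
\end{remark}

\begin{remark}
Anderson \cite[\S2]{Anderson} showed that \eqref{conjecture} holds when both subgroups are normal. Normality of one of them is not enough: the kernel of the retraction $G_1*G_2\to G_2$ contains $G_1$ and meets $G_2$ trivially.
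\end{remark}

In the last remark of \cite{DasSimmons}, the authors ask whether \eqref{conjecture} must hold when its left-hand side has positive Hausdorff dimension. Indexing our generators by a tree shows that it need not.

\begin{theorem}
\label{dimension}
The groups in Theorem \ref{maintheorem} can be chosen so that
\[
\dim_H\big(\Lr(G_1)\cap\Lr(G_2)\big)\geq 1/2.
\]
\end{theorem}

\begin{proof}
We use the following standard estimate \cite[Example 4.6]{Falconer}. Let $J=K_0\supset K_1\supset\cdots$ be finite unions of disjoint closed intervals whose maximal length tends to $0$. Suppose that each interval of $K_{k-1}$ contains $m_k\geq2$ intervals of $K_k$, separated by gaps of length at least $\varepsilon_k$, where $0<\varepsilon_{k+1}<\varepsilon_k$. Then
\begin{equation}
\label{falconer}
\dim_H\bigcap_k K_k\geq\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\varepsilon_k)}.
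\end{equation}

Put $N_0=1$, and for $k\geq1$ put $N_k=2^{k!}$ and $m_k=N_k/N_{k-1}$. Cut $[1+2^{-k},1+2^{1-k}]$ into $N_k$ equal intervals, numbered $j=0,\ldots,N_k-1$ from left to right. Let $D_{k,j}^+$ be the disc whose diameter is the middle half of the $j$th interval; its radius is $r_k=2^{-k-2}/N_k$. Let $x_{k,j}$ be the map \eqref{pairing} pairing $-D_{k,j}^+$ with $D_{k,j}^+$. Define
\[
g_{0,0}=e,\qquad g_{k,j}=g_{k-1,j'}\,x_{k,j},\quad\text{where } j'=j\bmod N_{k-1}.
\]
As before, the $x_{k,j}$ freely generate a Fuchsian group $G$. The $g_{k,j}$ with $k\geq1$ form another free basis, the inverse substitution being $x_{k,j}\mapsto x_{k-1,j'}^{-1}x_{k,j}$ with $x_{0,0}=e$. So $G=G_1*G_2$, where $G_1$ is generated by the $g_{k,j}$ with $k$ odd and $G_2$ by those with $k$ even.

Let $K_k=\bigcup_j g_{k,j}(J)$. The proof of \eqref{radial} used only that $g_n$ is a non-empty product of generators, without inverses, and that $\eta\in g_n(J)$. Hence
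\[
\bigcap_k K_k\subseteq\Lr(G_1)\cap\Lr(G_2).
\]

It remains to apply \eqref{falconer}. On $J$ the derivative of $x_{k,j}$ lies between $(r_k/4)^2$ and $1/2$, so the intervals $g_{k,j}(J)$ have length at most $2^{-k}$. For fixed $k$ and $j'$, the $m_k$ discs $D_{k,j}^+$ with $j\equiv j'\pmod{N_{k-1}}$ have centers at least $2^{-k}/m_k$ apart and diameters at most $2^{-k-1}/m_k$. Since $x_{k,j}(J)\subset D_{k,j}^+$, the corresponding subintervals $g_{k,j}(J)$ of $g_{k-1,j'}(J)$ are separated by gaps of length at least
\[
\varepsilon_k=\frac{2^{-k-1}}{m_k}\prod_{\ell=1}^{k-1}(r_\ell/4)^2.
\]
This sequence is strictly decreasing, because $(m_k)$ is non-decreasing. Finally, we have $\log_2(m_1\cdots m_{k-1})=(k-1)!$ for $k\geq2$, while
\[
-\log_2(m_k\varepsilon_k)=k+1+2\sum_{\ell=1}^{k-1}(\ell!+\ell+4)\sim2\,(k-1)!.
\]
So the right-hand side of \eqref{falconer} equals $1/2$.
\end{proof}

\begin{remark}
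The tools used above are familiar from other settings. Kapovich and Liu \cite[\S3]{KapovichLiu}, for example, build a discrete group from an infinite family of disjoint discs centered on $\R$. Hong and McCullough \cite[\S5]{HongMcCullough} obtain radial limit points of an infinitely generated Fuchsian group by concatenating loops that return to a fixed compact set. The dimension estimate is of the kind used for continued fractions whose partial quotients tend to infinity, where the value $1/2$ goes back to Good \cite{Good}. We do not claim that $1/2$ is optimal in Theorem \ref{dimension}. Can the common radial limit points of two trivially intersecting subgroups of a Fuchsian group form a set of dimension $1$?
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson}
J. W. Anderson, \emph{Limit set intersection theorems for Kleinian groups and a conjecture of Susskind}, Comput. Methods Funct. Theory \textbf{14} (2014), no.~2--3, 453--464.

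\bibitem{DasSimmons}
T. Das and D. Simmons, \emph{Intersecting limit sets of Kleinian subgroups and Susskind's question}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3203--3207; arXiv:1802.07654.

\bibitem{DSU}
T. Das, D. Simmons, and M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Mathematical Surveys and Monographs, vol.~218, Amer. Math. Soc., 2017.

\bibitem{Falconer}
K. Falconer, \emph{Fractal geometry: Mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem{Good}
I. J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{HongMcCullough}
S. Hong and D. McCullough, \emph{Concentration points for Fuchsian groups}, arXiv:math/9806122.

\bibitem{KapovichLiu}
M. Kapovich and B. Liu, \emph{Hausdorff dimension of non-conical limit sets}, arXiv:1909.09187.

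\bibitem{Maskit74}
B. Maskit, \emph{Intersections of component subgroups of Kleinian groups}, Discontinuous groups and Riemann surfaces, Ann. of Math. Studies, vol.~79, Princeton Univ. Press, 1974, pp.~349--367.

\bibitem{Maskit88}
B. Maskit, \emph{Kleinian groups}, Grundlehren der mathematischen Wissenschaften, vol.~287, Springer, 1988.

\bibitem{Susskind}
P. Susskind, \emph{Kleinian groups with intersecting limit sets}, J. Analyse Math. \textbf{52} (1989), 26--38.

\bibitem{SusskindSwarup}
P. Susskind and G. A. Swarup, \emph{Limit sets of geometrically finite hyperbolic groups}, Amer. J. Math. \textbf{114} (1992), 233--250.

\end{thebibliography}

\end{document}
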